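\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\mathop\mathrm{Lip}\nolimits}
\newcommand{\tr}{\mathop\mathrm{tr}\nolimits}
\newcommand{\dv}{\mathop\mathrm{div}\nolimits}
\newcommand{\dist}{\mathop\mathrm{dist}\nolimits}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Differentiability and Rigidity of Conformal Maps in Hilbert Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that an everywhere differentiable conformal map of a domain in a real Hilbert space of dimension at least three is a M\"obius transformation. No continuity of the derivative is assumed. We also show that the metric form of Liouville's theorem is false in infinite dimensions: there are homeomorphisms of $\ell^2$, with bi-Lipschitz constant arbitrarily close to 1, that have linear dilatation 1 at every point and are not M\"obius transformations.
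\end{abstract}

\maketitle

\section{Introduction}

A \emph{conformal map} of a domain $\Omega$ in a real Hilbert space $X$ is a map $f:\Omega\to X$ that is Fr\'echet differentiable at every point, and whose derivative $Df(x)$ is always a positive multiple of a linear isometry of $X$ onto itself. The basic examples are the \emph{M\"obius transformations}, that is, the finite compositions of similarities of $X$ onto itself and the inversion $\iota(x)=x/|x|^2$. Liouville's theorem says that there are no other smooth examples when $3\leq\dim X<\infty$. In finite dimensions, smoothness turns out to be irrelevant. Hartman \cite{Ha} proved the theorem for $C^1$ maps, and Gehring \cite{Ge} and Reshetnyak \cite{R1} proved it with no assumption of differentiability. Much less is known when $\dim X=\infty$. Nevanlinna \cite{Ne} gave a proof for $C^4$ maps that works in every Hilbert space. The weakest hypothesis that we know of in the literature is due to Huff \cite{Hu}, who asks that $Df$ be locally Lipschitz. The finite dimensional proofs for less regular maps rest on elliptic regularity or on the conformal modulus, and both require a volume on $X$. See V\"ais\"al\"a \cite{Va} for the quasiconformal theory that has been built without these tools.

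To our knowledge, it has remained open whether the theorems of Hartman and of Gehring and Reshetnyak hold in infinite dimensions. This article answers both questions. The first answer is yes and the second is no. Precise statements require one more definition.

The \emph{linear dilatation} of a continuous, locally injective map $f:\Omega\to X$ at $x$ is
\begin{equation}\label{Hdef} H_f(x)=\limsup_{r\to0}\frac{\sup_{|y-x|=r}|f(y)-f(x)|}{\inf_{|y-x|=r}|f(y)-f(x)|}.\end{equation}
In this notation, the theorem of Gehring and Reshetnyak gives, for embeddings $f$,
\begin{equation}\label{GR} 3\leq \dim X<\infty\ \text{ and }\ H_f\equiv1\quad\Longrightarrow\quad f\text{ is M\"obius},\end{equation}
whereas the theorem of Nevanlinna and Huff reads
\begin{equation}\label{NH} \dim X\geq 3,\ f\text{ conformal and } f\in C^{1,1}_{\mathrm{loc}}\quad\Longrightarrow\quad f\text{ is M\"obius}.\end{equation}
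Our main result removes the regularity hypothesis from (\ref{NH}).

\begin{theorem}\label{ThmA} Let $X$ be a real Hilbert space with $3\leq\dim X\leq\infty$, and let $\Omega\subset X$ be a domain. Every conformal map $f:\Omega\to X$ is the restriction of a M\"obius transformation.\end{theorem}

We deduce Theorem \ref{ThmA} by a category argument from a version of (\ref{GR}) that is valid in every dimension. It contains the case of $C^1$ conformal maps.

\begin{theorem}\label{ThmB} There is an absolute constant $\omega_0\in(0,1/2)$ with the following property. Let $X$ and $\Omega$ be as above and let $f:\Omega\to X$. Assume that for each point of $\Omega$ there is a similarity $S$ of $X$ onto itself such that $S\circ f-\id$ is $\omega_0$-Lipschitz near that point. If $H_f\equiv1$, then $f$ is the restriction of a M\"obius transformation.\end{theorem}

The hypothesis in Theorem \ref{ThmB} limits both how much $f$ stretches and how much it turns. A limit on stretching alone is not enough, and so (\ref{GR}) fails in infinite dimensions.

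\begin{theorem}\label{ThmC} For every $\epsilon>0$ there are a $(1+\epsilon)$-bi-Lipschitz homeomorphism $f$ of $\ell^2$ onto itself and a continuous function $\rho:\ell^2\to(0,\infty)$ such that
\begin{equation}\label{rho} \lim_{y\to x}\frac{|f(y)-f(x)|}{|y-x|}=\rho(x)\quad\text{for all }x\in\ell^2,\end{equation}
and yet $f$ is not a M\"obius transformation. In particular, $H_f\equiv1$.\end{theorem}

Thus the differentiability in Theorem \ref{ThmA} cannot be weakened to the existence of the metric derivative (\ref{rho}), even a continuous one. By contrast, John \cite{Jo} showed that a homeomorphism of a Banach space satisfying (\ref{rho}) with $\rho\equiv1$ is an isometry.

The proofs have features in common with the method of Badger, Gill, Rohde and Toro \cite{BGRT} for the rectifiability of quasispheres in $\RR^n$. Building on Prause \cite{Pr}, they standardize a map by composing it with conformal maps, and then use the polarization identity to convert ratios of distances into a linear quantity. In their results, the deviation from flatness matters only through its square. We apply polarization to the increments of $x$ and $f(x)$, in the coordinate $(x+f(x))/2$. This coordinate is familiar from Minty's work on monotone maps \cite{Mi} and from the classical theory of bendings of surfaces. On each three dimensional slice we obtain a linear system, in which the infinitely many remaining directions appear only through a square. Under the hypothesis of Theorem \ref{ThmB} that square can be absorbed by Korn's inequality. The use of this inequality for maps close to the identity goes back to Reshetnyak \cite{R3}.

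For Theorem \ref{ThmC} we let quadratic terms accumulate instead. The mechanism is Iwaniec's discovery \cite{Iw} that the linear dilatation is not rank-one convex in dimensions three and higher; see also Hashemi and Martin \cite{HM}. We superpose oscillations in the manner of Nash \cite{Na} and Gromov \cite{Gr}, and follow the two ends of the spectrum with a pair of trace potentials, much as in Batson, Spielman and Srivastava \cite{BSS}. A truncation of the type used by Moulis \cite{Mo} allows the process to be repeated indefinitely.

There are two further sections. Theorems \ref{ThmB} and \ref{ThmA} are proved, in that order, in \S2. Theorem \ref{ThmC} is proved in \S3, which is independent of \S2.

\section{Polarization and Local Rigidity}

In this section we show that, after a suitable standardization, a map as in Theorem \ref{ThmB} is an isometry on a three dimensional surface through any two nearby points. The letter $C$ denotes absolute constants.

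Recall that a M\"obius transformation $M$ is either a similarity or has the form $S(\iota(x-a))$ with $S$ a similarity. It is determined by its values on any nonempty open set. With $\rho_M=\|DM\|$, it satisfies
\begin{equation}\label{mob} |M(x)-M(y)|^2=\rho_M(x)\rho_M(y)|x-y|^2.\end{equation}
In particular, composing with $M$ on the left does not change the linear dilatation.

Let $D$ be the ball $B(0,2)$ in $\RR^3$. For $u:D\to\RR^3$, put $\mathcal Su=\frac12(Du+Du^T)-\frac13(\dv u)I$. The solutions of $\mathcal Sk=0$ are polynomials of degree at most two. We need the following form of Korn's inequality.

\begin{theorem}[Reshetnyak \cite{R2}; see also Dain \cite{Da}]\label{korn} For every $u\in W^{1,2}(D,\RR^3)$ there is a solution $k$ of $\mathcal Sk=0$ such that $\|Du-Dk\|_{L^2(D)}\leq C\|\mathcal Su\|_{L^2(D)}$.\end{theorem}

Let $B=B(0,10)\subset X$. Suppose that $g:B\to X$ satisfies $g(0)=0$ and $\Lip(g-\id)\leq\omega\leq1/2$, and put $m=(\id+g)/2$. By the contraction principle, $m$ is injective, $m(B)\supset B(0,5)$ and $\Lip(m^{-1})\leq2$. Hence $d=\frac12(g-\id)\circ m^{-1}$ is $\omega$-Lipschitz on $B(0,5)$. Given a linear isometric embedding $J:\RR^3\to X$, define
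\begin{equation}\label{slice} x(\xi)=m^{-1}(J\xi),\qquad u(\xi)=J^*d(J\xi)\qquad\text{for }\xi\in\overline D.\end{equation}
Then $x(\xi)=J\xi-d(J\xi)$ and $g(x(\xi))=J\xi+d(J\xi)$. The polarization identity therefore gives
\begin{equation}\label{polar} |g(x(\xi))-g(x(\xi'))|^2-|x(\xi)-x(\xi')|^2=4\langle \xi-\xi',u(\xi)-u(\xi')\rangle.\end{equation}

\begin{lemma}\label{slicelemma} There is an absolute constant $\omega_1\in(0,1/2]$ such that the following holds if $\omega\leq\omega_1$. If $H_g\equiv1$ and $\dv u$ is orthogonal in $L^2(D)$ to the affine functions, then $g$ preserves distances on $x(D)$.\end{lemma}

\begin{proof} A Lipschitz map from $D$ to a Hilbert space is differentiable almost everywhere. Let $\xi$ be a point at which $d\circ J$ has a derivative $W$. Then $\|W\|\leq\omega$ and $Du(\xi)=J^*W$.

Take nonzero $h,k\in\RR^3$. For small $t>0$, the intermediate value theorem gives $t'>0$ such that $x(\xi+th)$ and $x(\xi+t'k)$ are equally far from $x(\xi)$. As $t\to0$ we have $t'/t\to|Jh-Wh|/|Jk-Wk|$. Since $H_g(x(\xi))=1$, it follows that the ratio $r=|Jh+Wh|/|Jh-Wh|$ does not depend on $h$. With $\sigma=(r^2-1)/(r^2+1)$, polarization turns this into $2\langle Jh,Wh\rangle=\sigma(|h|^2+|Wh|^2)$. In other words,
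\begin{equation}\label{system} Du+Du^T=\sigma\,(I+W^*W).\end{equation}
The trace of (\ref{system}) shows that $|\sigma|\leq\frac23|\dv u|$. Its trace free part then shows that $|\mathcal Su|\leq C\omega^2|\dv u|$ almost everywhere.

Let $k$ be as in Theorem \ref{korn}. Because $\dv k$ is affine,
\begin{equation} \|\dv u\|_{L^2}\leq\|\dv u-\dv k\|_{L^2}\leq C\|\mathcal Su\|_{L^2}\leq C\omega^2\|\dv u\|_{L^2}.\end{equation}
If $\omega_1$ is small enough, then $\dv u=0$. Hence $\sigma=0$, and $Du$ is skew almost everywhere. As $D$ is convex, the right hand side of (\ref{polar}) vanishes. \end{proof}

The orthogonality hypothesis consists of four scalar conditions. We shall meet them with a four parameter family of M\"obius transformations. The slice moves with the parameters, so we use Brouwer's theorem.

\begin{lemma}\label{twopoint} There is an absolute constant $\omega_0\in(0,1/10)$ with the following property. Assume that $f:B\to X$ satisfies $f(0)=0$, $\Lip(f-\id)\leq\omega_0$ and $H_f\equiv1$. Let $e_1$ be a unit vector. Then the limit $\rho(x)$ in (\ref{rho}) exists at $x=0$ and at $x=e_1$, and $|f(e_1)|^2=\rho(0)\rho(e_1)$.\end{lemma}

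\begin{proof} Choose $e_2,e_3$ so that $e_1,e_2,e_3$ are orthonormal, and identify their span with $\RR^3$. For $\pi=(a,b)\in\RR\times\RR^3$, put
\begin{equation} M_\pi(y)=e^a\iota(\iota(y)-b)=e^a\frac{y-|y|^2b}{1-2\langle b,y\rangle+|b|^2|y|^2}.\end{equation}
For small $\pi$ and $|y|<11$, we have $\|DM_\pi(y)-I\|\leq C|\pi|$ and
\begin{equation} |M_\pi(y)-y-K_\pi(y)|\leq C|\pi|^2,\quad\text{where }K_\pi(y)=ay+2\langle b,y\rangle y-|y|^2b.\end{equation}
The field $K_\pi$ maps $\RR^3$ to itself, and its divergence there is $3(a+2\langle b,\xi\rangle)$.

Let $\Gamma\geq1$ be an absolute constant to be chosen, and let $|\pi|\leq\Gamma\omega_0$. The map $g=M_\pi\circ f$ fixes $0$ and satisfies $H_g\equiv1$ and $\Lip(g-\id)\leq\omega:=C\Gamma\omega_0$. We take $\omega_0$ so small that $\omega$ is small and at most $\omega_1$. Let $J$ send $e_1,e_2,e_3$ to the vectors obtained from $m(e_1),e_2,e_3$ by the Gram--Schmidt process. Then $J$ is within $C\omega$ of the inclusion, and $x(D)$ contains both $0$ and $e_1$. The map $u=u_\pi$ in (\ref{slice}) depends continuously on $\pi$ in the uniform norm. Since $|x(\xi)-\xi|\leq C\omega$ and $2d(J\xi)=(g-\id)(x(\xi))$, we have
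\begin{equation}\label{uapprox} |2u_\pi(\xi)-K_\pi(\xi)|\leq |f(\xi)-\xi|+C\omega^2\leq 2\omega_0+C\Gamma^2\omega_0^2\quad\text{on }\overline D.\end{equation}

Write the orthogonal projection of $\frac23\dv u_\pi$ onto the affine functions in the form $a'+2\langle b',\xi\rangle$, and set $\Pi(\pi)=(a',b')$. By the divergence theorem, this pair is a linear function of $u_\pi$ that is bounded for the uniform norm. So $\Pi$ is continuous, and (\ref{uapprox}) yields
\begin{equation} |\Pi(\pi)-\pi|\leq C(\omega_0+\Gamma^2\omega_0^2).\end{equation}
Choose first $\Gamma$ large and then $\omega_0$ small, so that the right hand side is at most $\Gamma\omega_0$. Then $\pi\mapsto\pi-\Pi(\pi)$ maps the ball $\{|\pi|\leq\Gamma\omega_0\}$ into itself. At a fixed point, $\Pi(\pi)=0$.

For this $\pi$, Lemma \ref{slicelemma} shows that $g$ preserves distances on $x(D)$. In particular $|g(e_1)|=1$. The connected set $x(D)$ meets every small sphere centered at $0$ or at $e_1$. Since $H_g\equiv1$, the limit (\ref{rho}) for $g$ exists and equals 1 at both points. The conclusion for $f=M_\pi^{-1}\circ g$ follows from (\ref{mob}). \end{proof}

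\begin{proof}[Proof of Theorem \ref{ThmB}] As $\Omega$ is connected, it suffices to show that $f$ is M\"obius near each point. We may assume that the point is $0$, that $f(0)=0$, and that $f-\id$ is $\omega_0$-Lipschitz on $B(0,21r)$. Given distinct $x,y\in B(0,r)$, apply Lemma \ref{twopoint} to $\xi\mapsto (f(x+|y-x|\xi)-f(x))/|y-x|$. We find that $\rho$ is defined on $B(0,r)$ and that
\begin{equation} |f(x)-f(y)|^2=\rho(x)\rho(y)|x-y|^2\quad\text{for all }x,y\in B(0,r).\end{equation}
For $x,y\neq0$, it follows that
\begin{equation} |\iota f(x)-\iota f(y)|=\frac{|f(x)-f(y)|}{|f(x)||f(y)|}=\frac{|x-y|}{\rho(0)|x||y|}=\frac{|\iota x-\iota y|}{\rho(0)}.\end{equation}
Thus $\rho(0)\,\iota\circ f\circ\iota$ preserves distances on an open set. By polarization, it agrees there with an affine isometry of $X$ into $X$. This isometry is onto, because $f$ is an open map. Hence $f$ is M\"obius on $B(0,r)$. \end{proof}

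To pass to derivatives that may be discontinuous, we use a Cauchy estimate.

\begin{lemma}\label{cauchy} If $M$ is a M\"obius transformation and $|M(y)-y|\leq\epsilon$ on $B(0,1)$, then $\|DM(0)-I\|\leq14\epsilon$.\end{lemma}

\begin{proof} Let $|h|=1$. If $M$ is a similarity, put $q=1$. Otherwise $M$ has a pole $a$ with $|a|\geq1$, and we put $q(t)=|th-a|^2/|a|^2$. Then $P(t)=q(t)(M(th)-th)$ is a polynomial of degree at most three, and $|P|\leq4\epsilon$ on $(-1,1)$. By Bernstein's inequality, $|P'(0)|\leq12\epsilon$. Finally, $P'(0)=q'(0)M(0)+DM(0)h-h$ and $|q'(0)|\leq2$. \end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}] Let $Z$ be the set of points of $\Omega$ near which $f$ is not M\"obius. It is closed in $\Omega$. Suppose that $Z\neq\emptyset$, and put $\epsilon=\omega_0/300$. Let $Z_k$ consist of those $x\in Z$ for which $B(x,1/k)\subset\Omega$ and
\begin{equation}\label{Zk} |f(y)-f(x)-Df(x)(y-x)|\leq\epsilon\|Df(x)\||y-x|\quad\text{whenever }|y-x|<1/k.\end{equation}
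These sets cover $Z$. By Baire's theorem, there are $k$, $x_0\in Z_k$ and $r_0\leq1/(4k)$ such that $Z_k$ is dense in $Z\cap B(x_0,r_0)$. After composing with a similarity, we may assume that $Df(x_0)=I$.

Let $x\in Z_k\cap B(x_0,r_0)$ and $|h|=1/(2k)$. Applying (\ref{Zk}) at $x_0$ twice gives $|f(x+h)-f(x)-h|\leq2\epsilon|h|$. Comparing with (\ref{Zk}) at $x$, we get $\|Df(x)-I\|\leq2\epsilon+\epsilon\|Df(x)\|$. Hence $\|Df(x)\|\leq2$ and $\|Df(x)-I\|\leq4\epsilon$. Therefore
\begin{equation}\label{near} |f(y)-f(x)-(y-x)|\leq6\epsilon|y-x|\quad\text{whenever }|y-x|<1/k.\end{equation}
By continuity of $f$, (\ref{near}) holds for all $x\in Z\cap B(x_0,r_0)$. At these points $\|Df-I\|\leq6\epsilon$.

Now let $y\in B(x_0,r_0/4)\setminus Z$ and $r=\dist(y,Z)$. Pick $x\in Z$ with $|x-y|<2r$; then $x\in B(x_0,r_0)$. On $B(y,r)$ the map $f$ is M\"obius, and by (\ref{near}) it is within $18\epsilon r$ of a translation. By Lemma \ref{cauchy}, $\|Df(y)-I\|\leq252\epsilon$.

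We have shown that $\|Df-I\|\leq\omega_0$ throughout $B(x_0,r_0/4)$, so $f-\id$ is $\omega_0$-Lipschitz there. Also $H_f\equiv1$ there, because $f$ is conformal. Theorem \ref{ThmB} contradicts $x_0\in Z$. Hence $Z=\emptyset$, and $f$ is M\"obius since $\Omega$ is connected. \end{proof}

\section{Second Order Reduction of Dilatation}

This section contains the proof of Theorem \ref{ThmC}. Let $X=\ell^2$, with its standard basis $(e_i)$, and let $P_n$ be the orthogonal projection onto the closed span of $\{e_i:i>n\}$. We write $u\otimes\xi$ for the operator $h\mapsto\langle\xi,h\rangle u$. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$.

Let $\cA$ be the set of invertible operators $A$ such that $A-I$ has finite rank, with the metric $\|A-B\|_1$. For $A\in\cA$, put
\begin{equation} \ell_\pm(A)=2\log\|A^{\pm1}\|\geq0,\qquad\Theta(A)=\max\{\ell_+(A),\ell_-(A)\}.\end{equation}
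We call a bi-Lipschitz $C^\infty$ diffeomorphism $f$ of $X$ onto itself \emph{admissible} if $Df=e^{z_f/2}A_f$, where $z_f:X\to\RR$ and $A_f:X\to\cA$ are continuous. Write $\Theta_f=\Theta(A_f)$. The main step is to halve the dilatation while hardly changing the conformal factor.

\begin{theorem}\label{halve} Let $0<w\leq1$ and $\epsilon>0$. If $f$ is admissible and $\Theta_f<w$ on $X$, then there is an admissible $f'$ such that, on $X$,
\begin{equation} \Theta_{f'}<w/2,\qquad|z_{f'}-z_f|\leq4w,\qquad|f'-f|\leq\epsilon.\end{equation}\end{theorem}

We postpone the proof and first deduce Theorem \ref{ThmC}.

\begin{proof}[Proof of Theorem \ref{ThmC}] Choose $w_0\in(0,1]$ with $L:=e^{9w_0/2}\leq1+\epsilon$, and let $w_k=2^{-k}w_0$. Let $f_0$ be the linear map that multiplies the first coordinate by $e^{w_0/4}$. Theorem \ref{halve} gives admissible maps $f_k$ with
\[ \Theta_{f_k}<w_k,\qquad|z_{f_{k+1}}-z_{f_k}|\leq4w_k,\qquad|f_{k+1}-f_k|\leq2^{-k-1}.\]
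Then $|z_{f_k}|\leq8w_0$, so each $f_k$ is $L$-bi-Lipschitz. Consequently $|f_{k+1}^{-1}-f_k^{-1}|\leq2^{-k-1}L$. It follows that $f_k$ converges uniformly to an $L$-bi-Lipschitz map $f$ of $X$ onto $X$. Moreover, $z_{f_k}$ converges to a continuous function $z$, and $|z-z_{f_k}|\leq8w_k$.

Let $0<|y-x|<r$. The segment $[x,y]$ and the preimage under $f_k$ of the segment $[f_k(x),f_k(y)]$ both lie in $B(x,L^2r)$. Integrating $Df_k$ along the first segment and $D(f_k^{-1})$ along the second, we get
\[ \left|2\log\frac{|f_k(y)-f_k(x)|}{|y-x|}-z(x)\right|\leq\sup_{B(x,L^2r)}|z-z(x)|+9w_k.\]
Letting $k\to\infty$ and then $r\to0$ proves (\ref{rho}) with $\rho=e^{z/2}$.

A M\"obius transformation that maps $X$ to $X$ is a similarity. But $|f-f_0|\leq1$, so $|f(te_1)|/|f(te_2)|\to e^{w_0/4}\neq1$ as $t\to\infty$. Hence $f$ is not M\"obius. \end{proof}

For the rest of the paper $w\in(0,1]$ is fixed, and $\cJ=[e^{-w/8},e^{w/8}]$. The plan is as follows. Almost all singular values of $A_f$ equal 1. An oscillation in one of the corresponding directions, slightly tilted toward the extreme singular directions, moves the two extreme singular values together at first order and brings them closer at second order. Superposing such oscillations narrows the spectrum. We then move the conformal factor back to the middle of the spectrum and repeat.

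We begin with the second order calculation. Let $\varphi$ be a smooth function on $(0,\infty)$ that vanishes on $\cJ$. For $A\in\cA$, $G=A^*A$, $|t|\leq w/100$ and $\eta,y\in X$, put $\zeta=Gy+t(1+t)\eta$ and
\begin{equation}\label{q} q_\varphi(A;t,\eta,y)=\langle\varphi'(G)\eta,\,2Gy+t^2\eta\rangle+\left\langle\frac{\varphi'(G)}{G-(1+t)^2}\,\zeta,\,\zeta\right\rangle.\end{equation}
The quotient is a smooth function of $G$, since $(1+t)^2$ lies in the interior of $\cJ$. Note that $q_\varphi$ is a quadratic form in $(\eta,y)$.

\begin{lemma}\label{taylor} Let $o_1,\dots,o_N$ be orthonormal, and let $P$ be the projection onto their span. Let $|t_k|\leq w/100$ and $\eta_k,y_k\in\ker P$, with $S:=\sum(|\eta_k|^2+|y_k|^2)\leq10^{-2}$. Put
\begin{equation}\label{M} M=I+\sum_k(t_ko_k+y_k)\otimes(o_k+\eta_k).\end{equation}
Then $\|M-I\|\leq1/4$. Suppose that $A,A'\in\cA$, $\Theta(A)\leq2$, and
\[ \|P(A-I)\|_1+\|(A-I)P\|_1+\|A'-AM\|_1\leq\delta\leq10^{-2}.\]
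Then
\begin{equation} \Big|\tr\varphi(A'^*A')-\tr\varphi(A^*A)-\sum_kq_\varphi(A;t_k,\eta_k,y_k)\Big|\leq C(S^{3/2}+\delta).\end{equation}
Here $C$ depends only on $w$ and on bounds for finitely many derivatives of $\varphi$ on $[10^{-3},10^3]$.\end{lemma}

\begin{proof} Expanding (\ref{M}) gives $\|M-I\|\leq w/100+2\sqrt S+S\leq1/4$. All of the operators are the identity on the complement of one finite dimensional subspace, so we may treat them as matrices. The spectra below lie in $[10^{-2},10^2]$, so we may assume that $\varphi$ has compact support.

Write $\varphi$ as a Fourier integral and apply Duhamel's formula. For symmetric matrices $G_0$ and $E$, with constants independent of the dimension, this gives
\begin{equation}\label{lip} \|\varphi(G_0+E)-\varphi(G_0)\|\leq C\|E\|,\qquad|\tr\varphi(G_0+E)-\tr\varphi(G_0)|\leq C\|E\|_1,\end{equation}
and, in an orthonormal eigenbasis of $G_0$ with eigenvalues $\lambda_i$,
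\begin{equation}\label{expand}\begin{split} \tr\varphi(G_0+E)={}&\tr\varphi(G_0)+\tr\varphi'(G_0)E\\&+\frac12\sum_{i,j}\frac{\varphi'(\lambda_i)-\varphi'(\lambda_j)}{\lambda_i-\lambda_j}E_{ij}^2+O(\|E\|_2^3).\end{split}\end{equation}
The quotient means $\varphi''(\lambda_i)$ when $\lambda_i=\lambda_j$.

By (\ref{lip}), used also for the functions of $G$ in (\ref{q}), we may replace $A$ by $I+(I-P)(A-I)(I-P)$ and then $A'$ by $AM$, at a cost of $C\delta$. Now $G=A^*A$ is the identity on the range of $P$. Let $G_0$ equal $G$ on $\ker P$, and let $G_0o_k=(1+t_k)^2o_k$. Then $\tr\varphi(G_0)=\tr\varphi(G)$. Put $E=M^*GM-G_0$ and $\zeta_k=Gy_k+t_k(1+t_k)\eta_k$. Multiplying out,
\begin{align*} E&=\sum_k(\zeta_k\otimes o_k+o_k\otimes\zeta_k)+E',&\|E'\|_2&\leq CS,\\
(I-P)E(I-P)&=\sum_k(\eta_k\otimes Gy_k+Gy_k\otimes\eta_k+t_k^2\eta_k\otimes\eta_k)+E'',&\|E''\|_1&\leq CS^2.\end{align*}
In particular, $\|E\|_2\leq C\sqrt S$. Because $\varphi'(G_0)$ vanishes on the range of $P$, the linear term in (\ref{expand}) is the sum over $k$ of the first terms in (\ref{q}), up to $O(S^2)$. The quadratic term in (\ref{expand}) is the sum of the second terms in (\ref{q}), up to $O(S^{3/2})$. \end{proof}

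If $v$ is a unit eigenvector of $G$ with eigenvalue $\lambda\notin\cJ$, then direct calculation gives
\begin{equation}\label{F} q_\varphi(A;t,v,rv)=\lambda\varphi'(\lambda)F(\lambda,t,r),\qquad F(\lambda,t,r):=2r+r^2+\frac{(t+r+tr)^2}{\lambda-(1+t)^2}.\end{equation}
The contributions of orthogonal eigenvectors add. The next lemma provides an oscillation that gains at \emph{every} phase, and not only on average.

\begin{lemma}\label{loop} There is $\beta\in(0,1]$, depending only on $w$, with the following property. Let $e^{w/4}\leq\lambda_+\leq e^{2w}$, $e^{-2w}\leq\lambda_-\leq e^{-w/4}$ and $a=\sqrt{\lambda_+}$. There are smooth $2\pi$-periodic functions $t,r_+,r_-$ of mean zero, with $|t|\leq w/100$ and $|r_\pm|\leq1$, such that $F_+=aF(\lambda_+,t,r_+)$ and $F_-=-F(\lambda_-,t,r_-)$ satisfy, at every point,
\begin{equation} |F_\pm|<1/4,\qquad F_++F_-<-2\beta.\end{equation}\end{lemma}

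\begin{proof} Put $b=(a-1)/(a+1)\geq\tanh(w/16)$. For small $t_0>0$, let
\[ t=t_0\cos s,\qquad r_+=-t/a,\qquad r_-=-t-b\,(t^2-t_0^2/2)/2.\]
These functions of $s$ have mean zero. With constants depending only on $w$,
\[ F_+=-2t+(1-b)t^2+O(t_0^3),\qquad F_-=2t+b(t^2-t_0^2/2)-t^2+O(t_0^3).\]
Hence $F_++F_-=-bt_0^2/2+O(t_0^3)$. Fix $t_0$ small, depending only on $w$. \end{proof}

Extreme singular values may be multiple, so we smooth them. Fix a smooth $\psi:(0,\infty)\to[0,1]$ that vanishes on $\cJ$ and equals 1 where $|\log\lambda|\geq w/4$. For $p\geq1$, let $\varphi_\pm(\lambda)=\psi(\lambda)\lambda^{\pm p}$ when $\pm\log\lambda>0$, and let $\varphi_\pm(\lambda)=0$ otherwise. Define
\[ \cN(A)=\tr\psi(A^*A),\qquad U_\pm(A)=e^{pw/4}+\tr\varphi_\pm(A^*A),\qquad\alpha_\pm(A)=\frac1p\log U_\pm(A).\]
These are continuous in $(A,p)$, and
\begin{equation}\label{soft} \max\{\ell_\pm,w/4\}\leq\alpha_\pm\leq\max\{\ell_\pm,w/4\}+p^{-1}\log(1+\cN).\end{equation}

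Closed balls in $X$ are not compact, so the tolerances below must depend on the point. A \emph{gauge} is a positive continuous function on $X$. Fix a smooth function $\varsigma$ on $\RR$ with $0\leq\varsigma'\leq2$ that equals 0 on $(-\infty,0]$ and 1 on $[1,\infty)$.

\begin{lemma}\label{pou} Every open cover of $X$ has a subordinate, locally finite, smooth partition of unity $(\chi_j)_{j\geq1}$ such that each $\chi_j$ is Lipschitz and the support of each $\chi_j$ meets only finitely many of the other supports.\end{lemma}

\begin{proof} By separability, there are smooth radial bump functions $\phi_i\geq0$, each supported in a member of the cover, such that the sets $\{\phi_i>0\}$ cover $X$. After multiplying them by small constants, we may assume that $\nu=\sum\phi_i\leq1$ and that the series converges uniformly with each of its derivatives. Let $(\gamma_n)_{n\geq0}$ be a smooth partition of unity on $(0,1]$ with $\gamma_n$ supported in $[2^{-n-1},2^{-n+1}]$. Choose $N_n$ so that $\nu_n=\sum_{i\leq N_n}\phi_i\geq\nu-2^{-n-2}$. The functions $\gamma_n(\nu)\phi_i/\nu_n$ with $i\leq N_n$ have the stated properties. \end{proof}

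The next two proofs use the same preparation. Given an admissible $f$ and a gauge $\delta'$, a partition of unity provides a gauge $r\leq\delta'$ such that $|y-x|\leq r(x)$ implies
\begin{equation}\label{cont} |f(y)-f(x)|+|z_f(y)-z_f(x)|+\|A_f(y)-A_f(x)\|_1\leq\delta'(x).\end{equation}
Every $x_0\in X$ has a neighborhood on which $r>r(x_0)/2$ and, for some $n$,
\begin{equation}\label{tail} \|P_n(A_f-I)\|_1+\|(A_f-I)P_n\|_1<\delta'.\end{equation}
We shall shrink these neighborhoods further and then apply Lemma \ref{pou}. Let $x_j$ and $n_j$ be the point and the integer belonging to a neighborhood that contains the support of $\chi_j$. Put $\epsilon_j=2^{-j-1}r(x_j)$. Then
\begin{equation}\label{epsj} \sum_{j:\,x\in\mathrm{supp}\,\chi_j}\epsilon_j\leq r(x)\quad\text{for all }x\in X.\end{equation}

From now on $p\geq1$, $m\geq1$ and $\kappa\in[-1/2,1/2]$ are continuous functions on $X$. The quantities $\alpha_\pm(A_f)$ and
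\[ \Sigma(A_f)=(1+\kappa)\alpha_+(A_f)+(1-\kappa)\alpha_-(A_f)\]
are evaluated at $x$ using $p(x)$ and $\kappa(x)$.

\begin{lemma}\label{sweep} There is a gauge $\tau$, depending only on $w$, $p$ and $m$, with the following property. Let $f$ be admissible, let $\delta$ be a gauge, and let $T$ be continuous with $0\leq T\leq\tau$. Assume that $w/4<\ell_\pm(A_f)<2w$ and $\cN(A_f)<m$ wherever $T>0$. Then there is an admissible $f'$, equal to $f$ near every zero of $T$, such that $|f'-f|\leq\delta$, $|z_{f'}-z_f|\leq\delta$ and
\begin{equation}\label{gain}\begin{gathered} \Sigma(A_{f'})\leq\Sigma(A_f)-\beta T+\delta,\\ \alpha_\pm(A_{f'})\leq\alpha_\pm(A_f)+T+\delta,\qquad\cN(A_{f'})\leq\cN(A_f)+T+\delta.\end{gathered}\end{equation}\end{lemma}

\begin{proof} In this proof, $C$ denotes gauges that depend only on $w$, $p$ and $m$. Let $\delta'\leq\tau$ be a small gauge. Put $Q_\pm=q_{\varphi_\pm}/(pU_\pm)$ and $Q_0=q_\psi$.

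Suppose that $T(x_0)>0$, and evaluate everything at $x_0$. Let $v_\pm$ be unit eigenvectors of $A_f^*A_f$ with eigenvalues $\lambda_\pm=e^{\pm\ell_\pm}$, and take $a,t,r_\pm$ from Lemma \ref{loop}. Define
\[ \eta=c_+v_++c_-v_-,\qquad y(s)=r_+(s)c_+v_++r_-(s)c_-v_-,\]
where
\[ c_+^2=\frac{aU_+e^{-p\ell_+}}{1+\kappa},\qquad c_-^2=\frac{U_-e^{-p\ell_-}}{1-\kappa}.\]
By (\ref{F}), at $(A_f;t(s),\eta,y(s))$ we have $(1\pm\kappa)Q_\pm=F_\pm$ and $Q_0=0$. Together with (\ref{soft}), this shows that for all $s$,
\begin{equation}\label{Q} (1+\kappa)Q_++(1-\kappa)Q_-<-2\beta,\qquad Q_+,Q_-,Q_0<\tfrac12,\qquad|\eta|^2<8(1+m).\end{equation}
Also $|y(s)|\leq|\eta|$. With $t,\eta,y$ held fixed, (\ref{Q}) remains true for all $s$ on a neighborhood of $x_0$. Shrink that neighborhood so that $T>0$ and $|T-T(x_0)|<\delta'$ on it. If instead $T(x_0)=0$, just require that $T<\delta'$ on the neighborhood of $x_0$.

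Take the partition of unity described above. Only indices with $T_j:=T(x_j)>0$ contribute to the construction, and we write $t_j,\eta_j,y_j$ for their data. Choose integers $N_j$ with $h_j^2:=T_j/N_j\leq\epsilon_j$. Choose, successively, orthonormal vectors $o_{jk}$ ($1\leq k\leq N_j$) in the range of $P_{n_j}$. We require $o_{jk}$ to be orthogonal to $\eta_i$ and to all $y_i(s)$ whenever the supports of $\chi_i$ and $\chi_j$ meet. At each step this imposes only finitely many linear conditions. Let $W_{jk}$ be a periodic primitive of $t_jo_{jk}+h_jy_j$, and define
\begin{equation}\label{v} v(x)=\sum_j\sum_{k=1}^{N_j}\varsigma\big(N_j\chi_j(x)-k+1\big)\,\frac1{R_j}W_{jk}\big(R_j\langle o_{jk}+h_j\eta_j,x\rangle\big).\end{equation}
This is a smooth map, supported in $\{T>0\}$, whose range is locally finite dimensional. Since $\chi_j$ is Lipschitz, we can take $R_j$ so large that two quantities are at most $\epsilon_j$: the size of the $j$th summand, and the trace norm of the part of its derivative that comes from the factors $\varsigma$.

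Fix $x$ with $T(x)>0$. By (\ref{epsj}), $|v(x)|\leq r(x)$ and $\|I+Dv(x)-M\|_1\leq\delta'$. Here $M$ has the form (\ref{M}), with one term for each pair $(j,k)$ whose factor $\varsigma$ is nonzero. The data of that term are $(\varsigma t_j(s),\,h_j\eta_j,\,\varsigma h_jy_j(s))$ for some phase $s$. Give the term the weight $h_j^2$. For each $j$, the first $\lfloor N_j\chi_j(x)\rfloor$ factors equal 1, and at most one other factor is nonzero. So the terms with $\varsigma=1$ have total weight within $2\delta'$ of $T(x)$, and the other terms have total weight at most $\delta'$. It follows that $S\leq C(T+\delta')$.

If $\tau$ is small, then $S\leq10^{-2}$ and $\|Dv\|\leq1/2$ everywhere. Thus $f'=f\circ(\id+v)$ is admissible, with
\[ z_{f'}(x)=z_f(x+v(x)),\qquad A_{f'}(x)=A_f(x+v(x))(I+Dv(x)).\]
By (\ref{cont}), $\|A_{f'}-A_fM\|_1\leq C\delta'$. The vectors $o_{jk}$ that occur at $x$ lie in the range of $P_n$, where $n$ is the least $n_j$ that occurs. By (\ref{tail}), Lemma \ref{taylor} therefore applies with $C\delta'$ in place of $\delta$. Since the logarithm is concave,
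\[ \alpha_\pm(A_{f'})-\alpha_\pm(A_f)\leq\frac{U_\pm(A_{f'})-U_\pm(A_f)}{pU_\pm(A_f)}\leq\sum Q_\pm+C\sqrt\tau\,T+C\delta',\]
where the sum runs over the terms of $M$. The same bound holds for $\cN$, with $Q_0$. Terms with $\varsigma=1$ are estimated by (\ref{Q}), multiplied by their weights. The other terms contribute at most $C\delta'$. Choose $\tau$ so that $C\sqrt\tau\leq\beta/2$, and then $\delta'$ small compared to $\delta$. This proves (\ref{gain}). The remaining bounds follow from (\ref{cont}). \end{proof}

The following lemma changes the conformal factor without widening the range of the singular values of $Df$. It has no finite dimensional counterpart.

\begin{lemma}\label{shift} Let $f$ be admissible, let $\delta$ be a gauge, and let $\mu$ be continuous with $|\mu|\leq w/100$. Then there is an admissible $f'$ with $|f'-f|\leq\delta$, $|z_{f'}-z_f-\mu|\leq\delta$ and
\begin{equation} \ell_\pm(A_{f'})\leq\max\{\ell_\pm(A_f),w/4\}\mp\mu+\delta.\end{equation}\end{lemma}

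\begin{proof} For an integer $n$ and $s>0$, define
\begin{equation} \Lambda_{n,s}(x)=\sum_{i>n}\varsigma\big(2-|P_{i-1}x|^2/s^2\big)\,x_ie_i.\end{equation}
Near any given point, all but finitely many of the factors $\varsigma$ equal 1. So $\Lambda=\Lambda_{n,s}$ is smooth, and $\Lambda-\id$ has locally finite dimensional range. Only indices with $|P_{i-1}x|^2<2s^2$ contribute to $\Lambda(x)$ or $D\Lambda(x)$, and the sum of $x_i^2$ over these indices is at most $2s^2$. Hence
\[ |\Lambda|\leq\sqrt2\,s,\qquad\|D\Lambda\|\leq1+\frac{4\sqrt2}{s}\cdot\sqrt2\,s=9,\qquad D\Lambda=P_n\,D\Lambda\,P_n.\]

Put $\sigma=e^{\mu/2}-1$, so that $9|\sigma|\leq w/20$. Let $\delta'$ be a small gauge. Take the partition of unity described before Lemma \ref{sweep}, with neighborhoods on which $|\sigma-\sigma(x_j)|<\delta'$. Let $\Lambda_j=\Lambda_{n_j,s_j}$, where $\sqrt2\,s_j(1+\Lip\chi_j)\leq\epsilon_j$, and put
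\[ v=\sum_j\sigma(x_j)\chi_j\Lambda_j,\qquad E=\sum_j\sigma(x_j)\chi_jD\Lambda_j,\qquad\bar\sigma=\sum_j\sigma(x_j)\chi_j.\]
Then $|v|\leq r$, $\|Dv-E\|\leq\delta'$, $\|E\|\leq w/20$ and $|\bar\sigma-\sigma|\leq\delta'$. Moreover, $Dv-\bar\sigma I$ has finite rank and is continuous in the trace norm. Thus $f'=f\circ(\id+v)$ is admissible, with
\[ z_{f'}=z_f(x+v)+2\log(1+\bar\sigma),\qquad A_{f'}=(1+\bar\sigma)^{-1}A_f(x+v)(I+Dv).\]

Fix $x$, and let $P=P_n$, where $n$ is the least $n_j$ with $\chi_j(x)>0$. Then $E=PEP$. By (\ref{tail}), $A_f(x)$ is within $\delta'$ of $\tilde A=(I-P)A_f(x)(I-P)+P$. The product $\tilde A(I+E)$ is the orthogonal direct sum of $\tilde A$ on $\ker P$ and $I+E$ on the range of $P$. Therefore
\[ \|(\tilde A(I+E))^{\pm1}\|\leq\max\{\|\tilde A^{\pm1}\|,e^{w/8}\}.\]
By (\ref{cont}), this product differs from $(1+\bar\sigma)A_{f'}(x)$ by $O(\delta')$, with a constant depending only on $f$. The lemma follows once $\delta'$ is small enough. \end{proof}

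We now combine the two operations. Put $\Delta_0=\beta w/300$.

\begin{lemma}\label{round} Let $\theta\in[w/2,w]$, $\kappa\in[-1/2,1/2]$ and $\Delta\in[0,\Delta_0]$ be continuous functions on $X$, and let $\epsilon>0$. If $f$ is admissible and $\Theta_f<\theta$, then there are an admissible $f'$ and a continuous $\mu$ with $|\mu|\leq3\Delta$ such that
\begin{equation} \Theta_{f'}<\theta-\beta\Delta/2-\kappa\mu,\qquad|z_{f'}-z_f-\mu|\leq\epsilon,\qquad|f'-f|\leq\epsilon.\end{equation}\end{lemma}

\begin{proof} Put $m=\cN(A_f)+2$. Choose a continuous $p\geq1$ so that $p^{-1}\log(1+m)$ is less than both $w/20$ and $\theta-\max\{\Theta_f,w/4\}$. Let $\tau$ be the gauge from Lemma \ref{sweep}, and let $c_k=\min\{k\tau,\Delta\}$. We construct admissible maps $f_0=f,f_1,\dots$ such that, at $A_{f_k}$,
\begin{equation}\label{inv} \Sigma<2\theta-\beta c_k,\qquad\alpha_\pm<\theta+c_k,\qquad\cN<m-1+c_k.\end{equation}
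For $k=0$, this follows from (\ref{soft}). Given $f_k$, set
\[ T=(c_{k+1}-c_k)\,\varsigma\big((\Sigma-2\theta+3\Delta_0)/\Delta_0\big).\]
Where $T>0$ we have $\Sigma>2\theta-3\Delta_0$ and $\alpha_\pm<\theta+\Delta_0$, and hence $\alpha_\pm>\theta-9\Delta_0$. By (\ref{soft}), $w/4<\ell_\pm<2w$ there, so Lemma \ref{sweep} applies. Where $T<c_{k+1}-c_k$, we have $\Sigma<2\theta-2\Delta_0$. Thus $\Sigma-\beta T<2\theta-\beta c_{k+1}$ at every point. All of the inequalities are strict, so a sufficiently small gauge $\delta\leq2^{-k-2}\epsilon$ in Lemma \ref{sweep} yields $f_{k+1}$ satisfying (\ref{inv}).

Each point has a neighborhood on which $c_k=\Delta$ for all large $k$. On it, the sequence $f_k$ is eventually constant. The limit $\hat f$ is smooth and satisfies (\ref{inv}) with $\Delta$ in place of $c_k$. Also $|\hat f-f|\leq\epsilon/2$ and $|z_{\hat f}-z_f|\leq\epsilon/2$. So $D\hat f$ and its inverse are bounded. By the Hadamard--L\'evy theorem (see \cite{Pl}), a $C^1$ self-map of a Banach space whose derivative has a uniformly bounded inverse is a diffeomorphism onto. Hence $\hat f$ is admissible.

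Put $\bar\theta=\theta-\beta\Delta/2$ and, with $\alpha_\pm=\alpha_\pm(A_{\hat f})$,
\[ \mu_1=\frac{\alpha_+-\bar\theta}{1-\kappa},\qquad\mu_2=\frac{\bar\theta-\alpha_-}{1+\kappa}.\]
By (\ref{inv}), $\mu_1<\mu_2$, $\mu_1<3\Delta$ and $\mu_2>-3\Delta$. Let $\mu$ be the midpoint of $[\mu_1,\mu_2]\cap[-3\Delta,3\Delta]$. Then $\mu$ is continuous and $\mu_1<\mu<\mu_2$; this includes the case $\Delta=0$. Equivalently, $\alpha_\pm\mp\mu<\bar\theta-\kappa\mu$. In view of (\ref{soft}), it remains only to apply Lemma \ref{shift} to $\hat f$ with a sufficiently small gauge. \end{proof}

Finally, we use the freedom in $\kappa$ to keep the conformal factor from drifting.

\begin{proof}[Proof of Theorem \ref{halve}] Let $b(Z)=\max\{0,1-Z^2/(4w^2)\}^2$ for $Z\in\RR$. Then $|b'|\leq1/w$, and $b'$ is $(2/w^2)$-Lipschitz. Fix an integer $N\geq4w/(\beta\Delta_0)$, and put
\[ \theta_k(Z)=\frac w2+\frac w2\Big(1-\frac kN\Big)b(Z)\qquad(0\leq k\leq N).\]
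Thus $|\theta_k'|\leq1/2$, and $\theta_k'$ is $(1/w)$-Lipschitz. We construct admissible maps $f_k$ and continuous functions $Z_k$ on $X$ with $\Theta_{f_k}<\theta_k(Z_k)$, starting from $f_0=f$ and $Z_0=0$.

Apply Lemma \ref{round} to $f_k$ with
\[ \theta=\theta_k(Z_k),\qquad\kappa=-\theta_k'(Z_k),\qquad\Delta=\Delta_0b(Z_k),\]
and with tolerance $\min\{\epsilon,w\}/N$. Call the resulting map $f_{k+1}$, and put $Z_{k+1}=Z_k+\mu$. By Taylor's theorem and the bound $|\mu|\leq3\Delta$,
\[ \Theta_{f_{k+1}}<\theta_k(Z_{k+1})+\frac{\mu^2}{2w}-\frac{\beta\Delta}2\leq\theta_k(Z_{k+1})-\frac{\beta\Delta}4.\]
Moreover $b(Z_{k+1})\leq b(Z_k)+|\mu|/w\leq2b(Z_k)$, and so
\[ \theta_k(Z_{k+1})-\theta_{k+1}(Z_{k+1})\leq\frac wN\,b(Z_k)\leq\frac{\beta\Delta}4.\]
Hence $\Theta_{f_{k+1}}<\theta_{k+1}(Z_{k+1})$, which completes the induction.

Since $\mu=0$ wherever $|Z_k|\geq2w$, we have $|Z_k|\leq2w+3\Delta_0\leq3w$ for all $k$. Therefore $f'=f_N$ satisfies $\Theta_{f'}<w/2$, $|z_{f'}-z_f|\leq|Z_N|+w\leq4w$ and $|f'-f|\leq\epsilon$. \end{proof}

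\end{document}
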